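\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\St}{\textup{St}_r}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\td}[1]{{}^{\tau}{#1}}
\newcommand{\stmt}[1]{\textup{\textbf{(S#1)}}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Self-Duality, $(p,r)$-Filtrations, and Tilting Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sobaje's theorem relating Donkin's Tilting Module Conjecture to good $(p,r)$-filtrations. The multiplicity spaces in the $G_r$-socle of a $G_r$-projective tilting module are always self-dual. This allows Fitting's lemma to replace the induction over restricted weights in the original argument, and the theorem is obtained one weight at a time. We also show that one of the two hypotheses in Sobaje's criterion can be omitted.
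\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $G$ is a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with maximal torus $T$. We fix $r\ge1$ and write $G_r$ for the $r$-th Frobenius kernel, $X(T)_+$ for the dominant weights, and $X_r(T)$ for the $p^r$-restricted ones. All modules are finite dimensional.

The simple, Weyl, induced, and indecomposable tilting modules of highest weight $\gamma$ are written $L(\gamma)$, $\Delta(\gamma)$, $\nabla(\gamma)$, and $T(\gamma)$, and $\St=L((p^r-1)\rho)$ is the Steinberg module. A \emph{good $(p,r)$-filtration} is one with factors $L(\mu)\otimes\nabla(\nu)^{(r)}$, where $\mu\in X_r(T)$ and $\nu\in X(T)_+$. Replacing $\nabla(\nu)$ by $\Delta(\nu)$ defines a \emph{$(p,r)$-Weyl filtration}. We label the following statements as in \cite{So}.

\begin{itemize}[leftmargin=3.2em,itemsep=2pt]
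\item[\stmt1] The modules $T((p^r-1)\rho+\lambda)$, $\lambda\in X_r(T)$, stay indecomposable on restriction to $G_r$.
\item[\stmt2] A $G$-module $M$ admits a good $(p,r)$-filtration whenever $\St\otimes M$ admits a good filtration.
\item[\stmt3] The converse of \stmt2 holds.
\item[\stmt4] The modules $\St\otimes L(\lambda)$, $\lambda\in X_r(T)$, are all tilting.
\item[\stmt5] All induced modules $\nabla(\gamma)$ admit good $(p,r)$-filtrations.
\end{itemize}

The first is Donkin's Tilting Module Conjecture, and the next two make up his Good $(p,r)$-Filtration Conjecture. Whether \stmt5 holds is a question of Jantzen. The equivalence of \stmt3 and \stmt4 is due to Andersen \cite{A}, and the implication from \stmt1 to \stmt4 to Kildetoft and Nakano \cite{KN}. Bendel, Nakano, Pillen, and Sobaje proved \stmt1 for $p\ge 2h-4$, where $h$ is the Coxeter number \cite{BNPS3}. They also found that \stmt1 and \stmt5 fail in type $\mathrm{G}_2$ when $p=2$ \cite{BNPS1}.

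\subsection{}
For $\lambda\in X_r(T)$ put $\hat\lambda=2(p^r-1)\rho+w_0\lambda$. The modules in \stmt1 are exactly the $T(\hat\lambda)$, and $T(\hat\lambda)$ has a unique submodule isomorphic to $L(\lambda)$ (see Lemma \ref{weights}). Two further statements are needed.

\begin{itemize}[leftmargin=3.2em,itemsep=2pt]
\item[\stmt6] The modules $\St\otimes(T(\hat\lambda)/L(\lambda))$, $\lambda\in X_r(T)$, are all tilting.
\item[\stmt7] The modules $\nabla(\hat\lambda)$, $\lambda\in X_r(T)$, all admit good $(p,r)$-filtrations.
\end{itemize}

Our purpose is to give a simpler proof of \cite[Theorem 1.2.1]{So}.

\begin{theorem}[Sobaje]\label{main}
For every $G$, $p$, and $r$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \stmt1 holds if and only if \stmt6 does.
\item If \stmt4 and \stmt7 hold, then so does \stmt1.
\end{enumerate}
\end{theorem}

Applying \stmt3 to $L(\lambda)$ and \stmt2 to $\nabla(\hat\lambda)$, one recovers Sobaje's corollary that the second of Donkin's conjectures implies the first.

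The proof of Theorem \ref{main} ends in Section \ref{partb}. In Section \ref{extra}, which that proof does not use, we add a dimension shift to obtain a stronger form of (b).

\begin{theorem}\label{strong}
\stmt7 alone implies \stmt1.
\end{theorem}

In particular, a positive answer to Jantzen's question implies the Tilting Module Conjecture. To our knowledge this was previously known only under an additional assumption, either \stmt4 or the Humphreys--Verma Conjecture \cite[Theorems 3.1.1 and 4.3.1]{BNPS4}.

\subsection{}
To prove \stmt1 one must show that $M=\Hom_{G_r}(L(\mu),T(\hat\lambda))$ vanishes for $\mu\ne\lambda$. The argument in \cite{So} runs by induction along the rational order on weights, so that $T(\hat\mu)$ may be assumed indecomposable over $G_r$. It uses \stmt4 and the criterion \cite[Theorem 9.2.3]{KN} to show that $M^{(-r)}$ is tilting. From this it deduces the vanishing of an $\Ext$-group, embeds $T(\hat\mu)\otimes M$ in $T(\hat\lambda)$, and finally splits the embedding. The method is developed further in \cite[Section 4]{BNPS2}. Its most recent version known to us, \cite[Proposition 5.3.1]{BNPS4}, still uses both a Weyl filtration of $M^{(-r)}$ and the $G_r$-indecomposability of $T(\hat\mu)$.

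Our proof of Theorem \ref{main} uses neither. A map $T(\hat\mu)\otimes M\to T(\hat\lambda)$ comes from \stmt6 by adjunction. The module $M$ is self-dual without any hypothesis, so this map can be composed with its own dual. If $M\ne0$, Fitting's lemma shows that the map is onto, and highest weights force $\lambda=\mu$. A second comparison of highest weights leads directly from \stmt4 and \stmt7 to \stmt6. There is no induction over restricted weights, and we quote only standard facts from \cite{J}. The Kildetoft--Nakano implication, an input in \cite{So}, becomes a by-product.

Several ideas are retained from \cite{So}: extending the evaluation map to $T(\hat\mu)\otimes M$ and bringing in contravariant duality (Lemmas 4.2.1 and 4.2.2 there), splitting a sequence of $\Hom$-spaces with the identity map (Lemma 4.2.3), and reading \stmt6 as a splitting condition (Section 1.2).

\section{Preliminaries}

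\subsection{}
Our conventions are those of \cite{J}. We write $N\mapsto\td N$ for contravariant duality \cite[II.2.12]{J}. It is exact, commutes with tensor products and Frobenius twists, fixes simple and tilting modules, and interchanges $\Delta(\gamma)$ and $\nabla(\gamma)$. Projective and injective $G_r$-modules coincide. The following facts will be used freely.

\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item A module $N$ has a Weyl filtration if and only if $\Ext^1_G(N,\nabla(\gamma))=0$ for all $\gamma\in X(T)_+$, and the higher $\Ext$-groups then vanish as well. Such modules are closed under summands, kernels of surjections, and tensor products \cite[II.4.13--4.21]{J}.
\item The $\gamma$-weight space of $T(\gamma)$ is a line. It generates a copy of $\Delta(\gamma)$, and the quotient is filtered by modules $\Delta(\gamma')$ with $\gamma'<\gamma$. Any tilting module of highest weight $\gamma$ has $T(\gamma)$ as a summand \cite[II.E.1--E.6]{J}.
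\item $\St\cong\St^*$ is tilting and $G_r$-projective, and $\St\otimes\Delta(\nu)^{(r)}$ is a Weyl module for all $\nu\in X(T)_+$ \cite[II.3.18--3.19, II.10.2]{J}.
\item $T(\gamma)$ is $G_r$-projective exactly when $\gamma\in(p^r-1)\rho+X(T)_+$. For $\lambda\in X_r(T)$ and $\nu\in X(T)_+$, the module $T(\hat\lambda)\otimes T(\nu)^{(r)}$ is tilting \cite[II.E.8--E.9]{J}.
\end{enumerate}

\subsection{}
Let $\cP$ be the class of $G_r$-projective tilting modules. The highest weight of an indecomposable member of $\cP$ can be written as $(p^r-1)\rho+\gamma=\hat\lambda+p^r\nu$, with $\gamma,\nu\in X(T)_+$ and $\lambda\in X_r(T)$. That member is therefore a summand of each of
\begin{equation}\label{generators}
\St\otimes T(\gamma)\qquad\text{and}\qquad T(\hat\lambda)\otimes T(\nu)^{(r)},
\end{equation}
and all modules of these two forms lie in $\cP$. For $P\in\cP$, the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{J} collapses to give
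\begin{equation}\label{LHS}
\Ext^i_G(N,P)\cong H^i(G/G_r,\Hom_{G_r}(N,P)).
\end{equation}

The next lemma is a form of Ringel's criterion \cite{R}; compare \cite[Theorem 2.4]{A}.

\begin{lemma}\label{criterion}
$\St\otimes N$ has a Weyl filtration if and only if $\Ext^i_G(N,P)=0$ for all $i>0$ and $P\in\cP$.
\end{lemma}

\begin{proof}
By \eqref{generators} and adjunction, the second condition says that $\Ext^{>0}_G(\St\otimes N,-)$ vanishes on every $T(\gamma)$. The first says that it vanishes on every $\nabla(\gamma)$. These are equivalent by induction on $\gamma$, since the kernel of $T(\gamma)\twoheadrightarrow\nabla(\gamma)$ is filtered by modules $\nabla(\gamma')$ with $\gamma'<\gamma$.
\end{proof}

\section{Socles of Tilting Modules}

For $\mu\in X_r(T)$ let $F_\mu=\Hom_{G_r}(L(\mu),-)$, a functor from $G$-modules to $G/G_r$-modules. Evaluation identifies $\bigoplus_\mu L(\mu)\otimes F_\mu(N)$ with the $G_r$-socle of $N$. This section records two properties of $F_\mu$ and combines them.

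\subsection{}
The first is a familiar bound on weights; compare \cite[Proposition 4.1.3]{So}.

\begin{lemma}\label{weights}
Let $\lambda,\mu\in X_r(T)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p^r\nu$ is a weight of $F_\mu(T(\hat\lambda))$, then $\hat\mu+p^r\nu\le\hat\lambda$. Equality requires $\mu=\lambda$ and $\nu=0$.
\item $F_\lambda(T(\hat\lambda))\cong k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $G_rT$-injective hull $\widehat Q_r(\mu)$ of $L(\mu)$ has highest weight $\hat\mu$ \cite[II.11.6]{J}. Over $G_rT$ the module $T(\hat\lambda)$ is the injective hull of its socle, so
\[
T(\hat\lambda)\cong\bigoplus_{\mu\in X_r(T)}\widehat Q_r(\mu)\otimes F_\mu(T(\hat\lambda)).
\]
This gives (a), as the weights $\hat\mu$ are distinct modulo $p^rX(T)$. Since $\hat\lambda$ occurs once in $T(\hat\lambda)$, it also shows that the weight $0$ occurs once in $F_\lambda(T(\hat\lambda))$. The weights of this $G$-module are all $\le0$ by (a), and they sum to zero, so there are no others.
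\end{proof}

An injective $G_r$-module is indecomposable exactly when its socle is simple. Hence
\begin{equation}\label{reformulation}
\stmt1\iff F_\mu(T(\hat\lambda))=0\ \text{ for all distinct }\lambda,\mu\in X_r(T).
\end{equation}

\subsection{}
The second property comes from the standard analogue for $G_r$ of the norm map of a finite group.

\begin{lemma}\label{duality}
For $G$-modules $N$ that are projective over $G_r$, there is a natural $G$-isomorphism $\td{(F_\mu(N))}\cong F_\mu(\td N)$.
\end{lemma}

\begin{proof}
The invariants of the left regular $G_r$-module $\Dist(G_r)$ form a line $k\Lambda$ \cite[I.8.7]{J}. Conjugation by $G$ preserves this line, and fixes it pointwise because $G$ has no nontrivial characters. In particular $\Lambda$ is central in $\Dist(G_r)$. For any $G_r$-module $E$, multiplication by $\Lambda$ thus induces a natural map $E_{G_r}\to E^{G_r}$ from coinvariants to invariants, which is $G$-linear when $E$ is a $G$-module. It is bijective for $E=\Dist(G_r)$, hence for every projective $E$.

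Now $\tau$ interchanges invariants and coinvariants and fixes $L(\mu)^*$, so
\[
\td{\bigl((L(\mu)^*\otimes N)^{G_r}\bigr)}\cong(L(\mu)^*\otimes\td N)_{G_r}\cong(L(\mu)^*\otimes\td N)^{G_r}.\qedhere
\]
\end{proof}

\begin{prop}\label{key}
Let $\lambda,\mu\in X_r(T)$ be such that $M=F_\mu(T(\hat\lambda))$ is nonzero. If the evaluation map $L(\mu)\otimes M\to T(\hat\lambda)$ extends to a $G$-homomorphism $f\colon T(\hat\mu)\otimes M\to T(\hat\lambda)$, then $\lambda=\mu$.
\end{prop}

\begin{proof}
Put $P=T(\hat\lambda)$ and $Y=T(\hat\mu)\otimes M$. Since $G_r$ acts trivially on $M$, Lemma \ref{weights}(b) gives $F_\mu(Y)=F_\mu(L(\mu)\otimes M)\cong M$, so $F_\mu(f)$ is bijective. By Lemma \ref{duality}, $F_\mu(\td f)$ is bijective too, and $\td M\cong M$, whence $\td Y\cong Y$. The composite
\[
P\cong\td P\xrightarrow{\ \td f\ }\td Y\cong Y\xrightarrow{\ f\ }P
\]
induces a bijection on $F_\mu(P)\ne0$, so it is not nilpotent. As $P$ is indecomposable over $G$, it is an automorphism by Fitting's lemma. Thus $f$ is onto, and $\hat\lambda\le\hat\mu+p^r\nu$ for some weight $p^r\nu$ of $M$. Lemma \ref{weights}(a) gives $\lambda=\mu$.
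\end{proof}

\section{Main Results}

\subsection{}
In view of \eqref{reformulation}, Theorem \ref{main}(a) is obtained by letting $\mu$ vary in the following result.

\begin{theorem}\label{local}
For a fixed $\mu\in X_r(T)$, put $C=T(\hat\mu)/L(\mu)$. These conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_\mu(T(\hat\lambda))=0$ for all $\lambda\ne\mu$ in $X_r(T)$.
\item $\St\otimes C$ has a Weyl filtration.
\item The inclusion $\St\otimes L(\mu)\to\St\otimes T(\hat\mu)$ splits over $G$.
\item $\St\otimes C$ is tilting.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): For $P\in\cP$ there is an exact sequence of $G/G_r$-modules
\[
0\to\Hom_{G_r}(C,P)\to\Hom_{G_r}(T(\hat\mu),P)\to F_\mu(P)\to0.
\]
It splits for $P=T(\hat\lambda)$: the last term is zero if $\lambda\ne\mu$, and is spanned by the image of the identity if $\lambda=\mu$. Tensoring $P$ with $T(\nu)^{(r)}$ tensors the sequence with $T(\nu)^{(r)}$, so by \eqref{generators} it splits for all $P\in\cP$. By \eqref{LHS}, $\Ext^i_G(C,P)$ is then a summand of $\Ext^i_G(T(\hat\mu),P)$, which is zero for $i>0$. Apply Lemma \ref{criterion}.

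(b)$\Rightarrow$(c): The kernel $\St\otimes L(\mu)$ of $\St\otimes T(\hat\mu)\twoheadrightarrow\St\otimes C$ has a Weyl filtration. It is fixed by $\tau$, so it is tilting, and $\Ext^1_G(\St\otimes C,\St\otimes L(\mu))=0$.

(c)$\Rightarrow$(a): For any $G$-modules $M$ and $V$ we have, naturally in $N$,
\[
\Hom_G(N\otimes M,\St\otimes V)\cong\Hom_G(\St\otimes N,M^*\otimes V).
\]
So by (c), every $G$-homomorphism from $L(\mu)\otimes M$ to a summand of $\St\otimes V$ extends to $T(\hat\mu)\otimes M$. Each $T(\hat\lambda)$ is such a summand by \eqref{generators}, and Proposition \ref{key} gives (a).

Finally, (c)$\Rightarrow$(d) because summands of tilting modules are tilting, and (d)$\Rightarrow$(b) by definition.
\end{proof}

The step (b)$\Rightarrow$(c) shows along the way that \stmt1 implies \stmt4.

\subsection{}\label{partb}
The next theorem shows that \stmt4 and \stmt7 imply \stmt6.

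\begin{theorem}\label{bottom}
Assume \stmt4, and let $\lambda\in X_r(T)$. If $\nabla(\hat\lambda)$ has a good $(p,r)$-filtration, then $\St\otimes(T(\hat\lambda)/L(\lambda))$ is tilting.
\end{theorem}

\begin{proof}
By \stmt4, $\St\otimes L(\sigma)$ lies in $\cP$ for each $\sigma\in X_r(T)$, so it is a summand of $\St\otimes V$ with $V$ tilting. Then $\St\otimes L(\sigma)\otimes\Delta(\gamma)^{(r)}$ is a summand of $\St\otimes\Delta(\gamma)^{(r)}\otimes V$ and has a Weyl filtration.

Duality gives a $(p,r)$-Weyl filtration of $\Delta(\hat\lambda)\subseteq T(\hat\lambda)$. Let $D\cong L(\mu)\otimes\Delta(\nu)^{(r)}$ be its first nonzero term. By the previous paragraph, $\St\otimes(\Delta(\hat\lambda)/D)$ has a Weyl filtration. By Lemma \ref{criterion}, the inclusion $D\to T(\hat\mu)\otimes T(\nu)^{(r)}$ therefore extends to $\Delta(\hat\lambda)$. This Weyl module is generated by a vector of weight $\hat\lambda$, so $\hat\lambda\le\hat\mu+p^r\nu$. But $p^r\nu$ is a weight of $F_\mu(D)\subseteq F_\mu(T(\hat\lambda))$, and Lemma \ref{weights} forces $D=L(\lambda)$.

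Since $T(\hat\lambda)/\Delta(\hat\lambda)$ has a Weyl filtration, it follows that $\St\otimes(T(\hat\lambda)/L(\lambda))$ has one. It is tilting by Theorem \ref{local}.
\end{proof}

Together with part (a), this proves Theorem \ref{main}(b).

\subsection{}\label{extra}
We close by removing the hypothesis \stmt4. Here we do argue by induction over restricted weights.

\begin{proof}[Proof of Theorem \ref{strong}]
Assume \stmt7, and suppose that \stmt1 fails. Choose $P=T(\hat\lambda)$ decomposable over $G_r$ with $\langle\hat\lambda,\rho^\vee\rangle$ minimal, where $\rho^\vee$ is half the sum of the positive coroots. Put $M_\mu=F_\mu(P)$. The set
\[
S=\{\mu\in X_r(T)\mid\mu\ne\lambda,\ M_\mu\ne0\}
\]
is nonempty. For $\mu\in S$, Lemma \ref{weights}(a) applied to a dominant weight of $M_\mu$ gives $\langle\hat\mu,\rho^\vee\rangle<\langle\hat\lambda,\rho^\vee\rangle$, so $T(\hat\mu)$ has $G_r$-socle $L(\mu)$. By \stmt7, $\Delta(\hat\mu)$ has a $(p,r)$-Weyl filtration. Its first nonzero term is semisimple over $G_r$ and must equal $L(\mu)$. Hence $C_\mu=\Delta(\hat\mu)/L(\mu)$ has a $(p,r)$-Weyl filtration.

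If $V$ and $V'$ have Weyl filtrations, then $C_\mu\otimes V^{(r)}$ has a $(p,r)$-Weyl filtration for $\mu\in S$. Also $\St\otimes V^{(r)}\otimes V'$ has a Weyl filtration, so Lemma \ref{criterion} gives
\begin{equation}\label{acyclic}
\Ext^i_G(V'\otimes V^{(r)},P)=0\qquad(i>0).
\end{equation}

We claim that $\Ext^i_G(N,P)=0$ for all $i>0$ and all $N$ with a $(p,r)$-Weyl filtration. In each degree it suffices to treat $N=L(\mu)\otimes\Delta(\nu)^{(r)}$, where \eqref{LHS} gives
\begin{equation}\label{untwist}
\Ext^i_G(N,P)\cong\Ext^i_G(\Delta(\nu),M_\mu^{(-r)}).
\end{equation}
For a fixed module $E$, the groups $\Ext^i_G(\Delta(\nu),E)$ vanish for all $\nu$ once $i$ is large: reduce to $E=L(\gamma)$ and induct on $\gamma$, using $L(\gamma)\subseteq\nabla(\gamma)$. As $X_r(T)$ is finite, the claim holds in large degrees.

Suppose it holds in degree $i+1$, where $i>0$. If $\mu\notin S$, then $M_\mu$ is $0$ or $k$, and \eqref{untwist} vanishes. If $\mu\in S$, both outer terms of the exact sequence
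\[
\Ext^i_G(\Delta(\hat\mu)\otimes\Delta(\nu)^{(r)},P)\to\Ext^i_G(N,P)\to\Ext^{i+1}_G(C_\mu\otimes\Delta(\nu)^{(r)},P)
\]
vanish, by \eqref{acyclic} and by assumption. The claim follows by descending induction.

Now take $\mu\in S$. By the claim and \eqref{untwist}, $M_\mu^{(-r)}$ has a good filtration, and so by Lemma \ref{duality} it has a Weyl filtration. The evaluation map $L(\mu)\otimes M_\mu\to P$ extends to $\Delta(\hat\mu)\otimes M_\mu$, by the claim for $N=C_\mu\otimes M_\mu$. It extends further to $T(\hat\mu)\otimes M_\mu$, by \eqref{acyclic} for $V'=T(\hat\mu)/\Delta(\hat\mu)$. Proposition \ref{key} gives $\mu=\lambda$, a contradiction.
\end{proof}

Since $\St\otimes\nabla(\gamma)$ always has a good filtration, \stmt2 implies \stmt5, which contains \stmt7. This gives the following.

\begin{cor}
Each of \stmt2 and \stmt5 is by itself sufficient for the Tilting Module Conjecture.
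\end{cor}

\begin{thebibliography}{BNPS4}

\bibitem[A]{A} H.~H. Andersen, \emph{$p$-filtrations and the Steinberg module}, J. Algebra \textbf{244} (2001), 664--683.

\bibitem[BNPS1]{BNPS1} C.~P. Bendel, D.~K. Nakano, C. Pillen, and P. Sobaje, \emph{Counterexamples to the tilting and $(p,r)$-filtration conjectures}, J. Reine Angew. Math. \textbf{767} (2020), 193--202.

\bibitem[BNPS2]{BNPS2} \bysame, \emph{On Donkin's Tilting Module Conjecture I: lowering the prime}, Represent. Theory \textbf{26} (2022), 455--497.

\bibitem[BNPS3]{BNPS3} \bysame, \emph{On Donkin's Tilting Module Conjecture III: new generic lower bounds}, arXiv:2209.04675.

\bibitem[BNPS4]{BNPS4} \bysame, \emph{On Donkin's Tilting Module Conjecture IV: new frontiers}, arXiv:2609.13483.

\bibitem[J]{J} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., Providence, RI, 2003.

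\bibitem[KN]{KN} T. Kildetoft and D.~K. Nakano, \emph{On good $(p,r)$-filtrations for rational $G$-modules}, J. Algebra \textbf{423} (2015), 702--725.

\bibitem[R]{R} C.~M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem[So]{So} P. Sobaje, \emph{On $(p,r)$-filtrations and tilting modules}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1951--1961; arXiv:1610.09323.

\end{thebibliography}

\end{document}
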